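# Optimal Subgraph Counting with Predictions in Graph Streams

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how much predicted edge heaviness helps a one-pass streaming algorithm count the copies of a fixed connected graph $H$. Chen et al. (2022) introduced this problem for triangles and four cycles. Suppose each of the $m$ edges arrives with a predicted upper bound on the fraction of copies containing it, and the predictions sum to at most $L$. For every $H$ we give an algorithm with space $\tilde O(m^{1-1/\kappa}L^{1/\kappa})$, where $\kappa=\kappa(H)$ is an explicit fractional matching parameter. This tradeoff is optimal for all cliques, cycles, trees and complete bipartite graphs. When vertices carry types, it is optimal for every $H$: for all $L$ in streams with deletions, and for $L\ge m^{0.98}$ without them. With the heavy edge oracle of Chen et al., we count $T$ four cycles in space $\tilde O(m/\sqrt T+\sqrt m)$, which improves their $\tilde O(m/T^{1/3}+T^{1/3})$ and is optimal for $T\le m$. For longer cycles, one pass with predictions is polynomially better than any constant number of passes without them. The algorithms tolerate deletions and noisy oracles.

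## 1 Introduction

Estimating the number $T$ of copies of a small pattern in a stream of $m$ edges is a basic task in network analysis and join size estimation. In one pass it can require $\Omega(m)$ space even for triangles, because one edge may lie in all the copies and be unrecognizable when it arrives (Braverman et al., 2013). For cycles of length at least five, the $\Omega(m)$ bound persists for any constant number of passes (Kallaugher et al., 2019).

Following work on learned frequency estimation (Hsu et al., 2019; Jiang et al., 2020), Chen et al. (2022) gave the algorithm an oracle that predicts which edges lie in many copies. For triangles in arbitrary order, their upper and lower bounds match when $T\le m$. For four cycles they gave an upper bound only, and they did not treat other patterns. Their experiments, and those of Boldrin & Vandin (2024), indicate that useful predictors can be built from past data.

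This leaves the general question: *for an arbitrary pattern, how much space do predictions of a given quality save?* We show that one parameter of the pattern governs the answer.

### 1.1 Our Results and Comparison to Previous Work

Fix a connected graph $H$ on $[k]$ with at least two edges. Let $G$ have $n$ vertices, $m$ edges and $T\ge1$ copies of $H$, not necessarily induced. Let $N_e$ be the number of copies containing the edge $e$. Edges arrive in arbitrary order. The notation $\tilde O$ hides a polynomial in $\log n$ and $1/\epsilon$ whose degree depends on $H$.

**Definition 1.1.** Let $C\subseteq[k]$ be nonempty and induce a connected subgraph of $H$. A *$C$-packing* gives weights $y_g\ge0$ to the edges $g$ of $H$ that meet $C$, so that the total weight at each vertex of $C$ is at most $1$. Vertices outside $C$ are unconstrained. We let $\kappa=\kappa(H)$ be the largest total weight of a $C$-packing, over all such $C$. We call $H$ *integral* if the maximum is attained with weights in $\{0,1\}$.

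We have $1\le\kappa\le k$. Lemma D.1 gives
$$\kappa(K_k)=k-1,\qquad \kappa(C_k)=\lceil k/2\rceil,\qquad \kappa(K_{s,t})=s+t-2\quad(s,t\ge2),$$
and for a tree $\kappa$ is the matching number. Cliques, cycles and all bipartite graphs are integral.

**Definition 1.2.** Each edge $e$ arrives with a *prediction* $p(e)\in[0,1]$. The edge is *underpredicted* if $N_e>p(e)T$. We write $T_{\rm miss}$ for the number of copies containing an underpredicted edge. The predictions are *$L$-accurate* if $T_{\rm miss}=0$ and $\sum_{e\in E(G)}p(e)\le L$.

Knowing every share $N_e/T$ up to a constant factor gives $L=O(1)$. Knowing nothing gives $L=m$.

#### 1.1.1 Accurate Predictions

**General Patterns.** Our main algorithm makes no assumption about degrees and needs no estimate of $T$.

**Theorem 1.3.** *For every $H$ there is a one-pass algorithm, Algorithm 2, that for arbitrary predictions uses $\tilde O(1+\sum_e p(e)^{1/\kappa})$ bits in expectation and returns $\hat T$ with*
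$$\mathbb E|\hat T-T|\le\epsilon T+2T_{\rm miss}.$$
*In particular, $L$-accurate predictions give a $(1\pm\epsilon)$-approximation with probability at least $7/10$ in space $\tilde O(m^{1-1/\kappa}L^{1/\kappa})$. Given $m$ and $L$, this also holds in streams with deletions.*

Section 2 gives an overview, and the proof is in Appendix B.

**Lower Bounds.** In the *typed* problem, the vertices of $G$ are split into known parts $V_1,\dots,V_k$. Edges run only between parts $V_u,V_v$ with $uv\in E(H)$, and a copy must map each $v$ into $V_v$. This is join size estimation for binary relations. Theorem 1.3 covers both the typed and the ordinary problem. Recall that $H$ is a *core* if every homomorphism from $H$ to itself is an automorphism.

**Theorem 1.4.** *For every $H$ there is a constant $L_0$ such that the following holds for all large $m$ and all $L_0\le L\le m$. Suppose a one-pass algorithm returns a $(1\pm0.1)$-approximation to the typed count with probability at least $2/3$, on all graphs with at most $m$ edges and $L$-accurate predictions. Then it uses $\Omega(m^{1-1/\kappa}L^{1/\kappa})$ bits in each of these cases:*

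*(a) the stream may contain deletions;*

*(b) the stream is insertion-only and $H$ is integral;*

*(c) the stream is insertion-only and $L\ge m^{0.98}$.*

*The same bounds hold for the ordinary count if $H$ is a core, a cycle, a tree or a complete bipartite graph.*

The hard graphs have $O(m)$ vertices. So for cliques, cycles, trees and complete bipartite graphs, the insertion-only complexity is $\tilde\Theta(m^{1-1/\kappa}L^{1/\kappa})$ over the whole range of $L$. See Section 3 and Appendix D.

**Four Cycle Counting.** A *heavy edge oracle* with threshold $\rho$ reports whether $N_e\ge\rho$. In results about oracles we assume, as is customary, that $T$ is known up to a constant factor.

**Theorem 1.5.** *With a heavy edge oracle of threshold $\max\{\sqrt T,T/\sqrt m\}$, one pass and $\tilde O(m/\sqrt T+\sqrt m)$ bits suffice to $(1\pm\epsilon)$-approximate the number of four cycles with probability at least $7/10$.*

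For $T\le m$ this matches, in one pass, the optimal three-pass bound of Lüderssen et al. (2026). The proof is in Appendix C.

#### 1.1.2 Noisy Oracles

We use two noise models of Chen et al. (2022), with a fixed constant $K\ge1$. A *$K$-noisy* oracle calls $e$ heavy with probability between $1-K\rho/N_e$ and $KN_e/\rho$. An *$(\alpha,\beta)$ value oracle*, with $\alpha\ge1$ and $\beta\ge0$, returns $\hat N_e\ge0$ such that
$$\mathbb E\hat N_e\le\alpha N_e+\beta,\qquad \Pr[\hat N_e<N_e/t-\beta]\le Ke^{-t}\quad\text{for all }t\ge1.$$
They state the second model for an order-dependent analogue of $N_e$ in adjacency list streams.

**Theorem 1.6.** *In one pass, a $(1\pm\epsilon)$-approximation can be computed with probability at least $7/10$*

*(a) in space $\tilde O(m^{1-1/\kappa}(\alpha+\beta m/T)^{1/\kappa})$ with an $(\alpha,\beta)$ value oracle;*

*(b) in space $\tilde O(T/\rho+m(\rho/T)^{1/\kappa})$ with a $K$-noisy oracle, and for four cycles in the space of Theorem 1.5.*

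*Conversely, whenever Theorem 1.4 applies with $L=m/T$, graphs with $\Theta(T)$ copies require $\Omega(m/T^{1/\kappa})$ bits. This holds even with a perfect heavy edge oracle of any threshold $\rho>1$, or with values satisfying $N_e\le\hat N_e\le5N_e+1$.*

Table 1: Bounds for $T\le m$. Our algorithms take one pass. The first row uses a heavy edge oracle. The others use a value oracle with constants $\alpha\ge5$ and $\beta\ge1$. Here $\tau$ is the fractional vertex cover number of $H$.

| Pattern | Previous results | Our results |
|---|---|---|
| Four cycle | $\tilde O(m/T^{1/3})$, 1 pass, oracle (Chen et al., 2022); $\tilde O(m/\sqrt T)$, 3 passes (Lüderssen et al., 2026) | $\tilde\Theta(m/\sqrt T)$ |
| $C_k$, $k\ge5$ | $\Omega(m)$, $O(1)$ passes, no oracle (Kallaugher et al., 2019) | $\tilde\Theta(m/T^{1/\lceil k/2\rceil})$ |
| $K_k$ | $\tilde\Theta(m/\sqrt T)$ for $k=3$, oracle (Chen et al., 2022) | $\tilde\Theta(m/T^{1/(k-1)})$ |
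| Any $H$ | $\tilde O(m/T^{1/\tau})$ in bounded-degree graphs (Kallaugher et al., 2018) | $\tilde O(m/T^{1/\kappa})$ in all graphs; tight as in Theorem 1.4 |

**Related Techniques in Prior Works.** Kallaugher & Price (2017), McGregor & Vorotnikova (2020) and Lüderssen et al. (2026) sample vertices at many rates, in schemes designed for triangles or four cycles. Kallaugher et al. (2018) take the rates from a fractional vertex cover. Without the connectivity requirement, Definition 1.1 gives the edge quasi-packing number of Koutris et al. (2016), which governs one-round parallel joins. We also use the greedy vectors of Edmonds (1970) and the sharpness of minima of linear programs (Mangasarian & Meyer, 1979), and we prove the versions we need. The new steps in the algorithm are the existence of good rates with exponent $\kappa$ and a local rule that selects them from the sample.

Our lower bound builds on the hub graphs of Kallaugher & Price (2017) and the parity games of Verbin & Yu (2011) and Kallaugher et al. (2018). The last of these obtains fractional exponents for linear sketches through a Hölder-type inequality. Multiplying biases follows Assadi & N (2021). Revealing the edges to be deleted is the augmented indexing idea, used for graphs by Dark & Konrad (2020).

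**Limitations.** We do not prove optimality for non-integral $H$ in insertion-only streams with $L<m^{0.98}$, or for the ordinary count of patterns not listed in Theorem 1.4. We have not optimized the powers of $\log n$ and $1/\epsilon$, and we report no experiments.

**Preliminaries.** Logarithms are base $2$, we take $\epsilon\le1/3$, and constants may depend on $H$. For $S\subseteq[k]$ put $\bar S=[k]\setminus S$ and $x(S)=\sum_{v\in S}x_v$. An edge $g$ of $H$ is a two-element set. In a stream with deletions, every prefix defines a simple graph, $p$ is a fixed function on vertex pairs, and $m,T,N_e,L$ refer to the final graph.

## 2 Subgraph Counting in the Arbitrary Order Model

The sampling rule is roughly the following. Hash each vertex $a$ to $r(a)\in(0,1]$, and keep the edge $ab$ if
$$r(a)\,r(b)\le\tilde O\big(p(ab)^{1/\kappa}\big).$$
Call a vector $x\in\mathbb R_{\ge0}^k$ a *scale*. It stands for sampling each part $V_v$ at rate $2^{-x_v}$. The product rule stores the samples of many scales at once, namely all those for which every $x_u+x_v$ with $uv\in E(H)$ is large enough.

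No single scale suits all copies. If many copies share a vertex, then that vertex must be sampled at a high rate and its neighbors at a low one. For each copy $\phi$ we define a convex function $\Phi_\phi(x)$ that measures the variance caused by counting $\phi$ at scale $x$.

**Existence of a Good Scale.** Reveal a uniformly random copy one vertex at a time. The information revealed at each step defines a scale with small $\Phi_\phi$. Once some vertices are revealed, the remaining components of $H$ are independent, which is why Definition 1.1 involves only connected sets. By the minimax theorem, some mixture of orders gives every edge a $1/\kappa$ fraction of its information $\log(T/N_e)$. The sample at this scale is stored.

**Choosing the Scale.** The algorithm does not know $\Phi_\phi$, and it must assign each copy to exactly one scale. A copy seen at scale $x$ lets it estimate $\Phi_\phi$ only near $x$. By convexity this is enough. After a small linear tilt, $\Phi_\phi$ has a sharp minimum, so even a noisy version of it has exactly one local minimum. We count $\phi$ there. The estimates use a second hash function, which makes the choice independent of whether $\phi$ is sampled.

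## 3 Lower Bounds in the Arbitrary Order Model

Take an optimal $C$-packing $y$. Each vertex of $H$ outside $C$ becomes a single *hub* of $G$. For each edge of $H$ with positive weight, the stream first presents a large table of random edges. It then selects $P=\Theta(m/L)$ potential copies, called *petals*, which meet only in the hubs.

One further edge of each petal is present according to either a fair coin or the parity of the petal's table edges. The two cases differ by a factor of two in $T$. The predictions depend only on edge types, so they do not reveal the petals. An algorithm with $s$ bits learns $O(P(s/m)^\kappa)$ bits about the parities, and therefore $s=\Omega(m/P^{1/\kappa})$.

When $y$ is fractional, the tables must contain many odd cycles, and these could create unwanted copies. We either delete the extra edges or use sparse pseudorandom tables.

## References

- S. Assadi and V. N. Graph streaming lower bounds for parameter estimation and property testing via a streaming XOR lemma. *STOC*, 2021.
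- M. Balinski. Integer programming: methods, uses, computation. *Management Science* 12, 1965.
- C. Boldrin and F. Vandin. Fast and accurate triangle counting in graph streams using predictions. arXiv:2409.15205, 2024.
- V. Braverman, R. Ostrovsky, and D. Vilenchik. How hard is counting triangles in the streaming model? *ICALP*, 2013.
- J. Chen, T. Eden, P. Indyk, H. Lin, S. Narayanan, R. Rubinfeld, S. Silwal, T. Wagner, D. Woodruff, and M. Zhang. Triangle and four cycle counting with predictions in graph streams. *ICLR*, 2022.
- J. Dark and C. Konrad. Optimal lower bounds for matching and vertex cover in dynamic graph streams. *CCC*, 2020.
- J. Edmonds. Submodular functions, matroids, and certain polyhedra. *Combinatorial Structures and Their Applications*, 1970.
- H. Finner. A generalization of Hölder's inequality and some probability inequalities. *Annals of Probability* 20, 1992.
- C.-Y. Hsu, P. Indyk, D. Katabi, and A. Vakilian. Learning-based frequency estimation algorithms. *ICLR*, 2019.
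- T. Jiang, Y. Li, H. Lin, Y. Ruan, and D. Woodruff. Learning-augmented data stream algorithms. *ICLR*, 2020.
- J. Kallaugher, M. Kapralov, and E. Price. The sketching complexity of graph and hypergraph counting. *FOCS*, 2018.
- J. Kallaugher, A. McGregor, E. Price, and S. Vorotnikova. The complexity of counting cycles in the adjacency list streaming model. *PODS*, 2019.
- J. Kallaugher and E. Price. A hybrid sampling scheme for triangle counting. *SODA*, 2017.
- P. Koutris, P. Beame, and D. Suciu. Worst-case optimal algorithms for parallel query processing. *ICDT*, 2016.
- S. Lüderssen, S. Neumann, and P. Peng. Near-optimal four-cycle counting in graph streams. arXiv:2604.00828, 2026.
- O. Mangasarian and R. Meyer. Nonlinear perturbation of linear programs. *SIAM J. Control and Optimization* 17, 1979.
- A. McGregor and S. Vorotnikova. Triangle and four cycle counting in the data stream model. *PODS*, 2020.
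- E. Verbin and W. Yu. The streaming complexity of cycle counting, sorting by reversals, and other problems. *SODA*, 2011.

## A Notation Table

These definitions apply to a typed graph with $T$ copies.

| Notation | Definition |
|---|---|
| $\phi=(\phi_1,\dots,\phi_k)$ | a copy, with $\phi_v\in V_v$ |
| $N_\phi(S)$ | number of copies that agree with $\phi$ on $S\subseteq[k]$ |
| $h_\phi(S)$ | $\log(T/N_\phi(S))$ |
| $\Phi_\phi(x)$ | $\max_{S\subseteq[k]}\,(x(S)-h_\phi(S))$, including $S=\emptyset$ |
| $R$ | $\lceil2k\log n\rceil$ |
| $X_\lambda$ | $\{x\in[0,R]^k: x(g)\ge\lambda_g\text{ for all }g\in E(H)\}$, for $\lambda\in\{0,\dots,R\}^{E(H)}$ |
| $r,r'$ | independent hash functions on the vertices, each $2k$-wise independent and uniform on $\{1,\dots,2^R\}/2^R$ |

## B Omitted Proofs from Section 2

Sections B.1–B.3 concern a typed graph. By definition, $\Phi_\phi$ is convex and
$$\max_S N_\phi(S)\,2^{x(S)}=T\,2^{\Phi_\phi(x)}.\tag{1}$$

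### B.1 Existence of a Good Scale

Write $\Pr[\phi_S]=2^{-h_\phi(S)}$ for the probability that a uniformly random copy agrees with $\phi$ on $S$. For an ordering $\sigma$ of $[k]$, let $B_v$ be the set of vertices before $v$. Define the *greedy vector* $w^\sigma$ of $\phi$ by
$$w^\sigma_v=h_\phi(B_v\cup\{v\})-h_\phi(B_v)=-\log\Pr[\phi_v\mid\phi_{B_v}].$$
Its entries are nonnegative and sum to $\log T\le R$. Call $\phi$ *$W$-typical* if $\Phi_\phi(w^\sigma)\le W$ for every $\sigma$. In that case $\Phi_\phi\le W$ on all convex combinations of its greedy vectors.

**Lemma B.1.** *At most $k!\,2^{k-W}T$ copies are not $W$-typical.*

*Proof.* Fix $\sigma$ and $S$. For a uniformly random copy,
$$\mathbb E\,2^{w^\sigma(S)-h_\phi(S)}=\sum_\phi\Pr[\phi_S]\prod_{v\notin S}\Pr[\phi_v\mid\phi_{B_v}].$$
Fix the value of $\phi_S$. Consider the process that follows $\sigma$, uses the fixed value at each $v\in S$, draws every other vertex from its conditional law, and aborts if that law is undefined. The product above is the probability that this process outputs $\phi$. These products therefore sum to at most $1$, and the expectation is at most $1$. Apply Markov's inequality and a union bound over $\sigma$ and $S$. ∎

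**Lemma B.2.** *For every copy $\phi$, some convex combination $x$ of its greedy vectors satisfies $x(g)\ge h_\phi(g)/\kappa$ for all $g\in E(H)$.*

*Proof.* Fix $\sigma$. Let $C_v$ be the component of $v$ in $H-B_v$, and let $\partial C_v\subseteq B_v$ be its set of outside neighbors. The copies with given values on $\partial C_v$ form a Cartesian product of a set of assignments to $C_v$ and a set of assignments to the remaining vertices. Hence
$$\Pr[\phi_v\mid\phi_B]=\Pr[\phi_v\mid\phi_{B_v}]\quad\text{whenever }\partial C_v\subseteq B\subseteq B_v.\tag{2}$$

For an edge $g$, let $U_g=\{v:C_v\cap g\ne\emptyset\}$, which contains $g$. If $v\in U_g$ and $u\in\partial C_v$, then $u$ precedes $v$ and $C_u\supseteq C_v$, so $u\in U_g$. Thus (2) applies with $B=U_g\cap B_v$, and the chain rule gives
$$h_\phi(g)\le h_\phi(U_g)=w^\sigma(U_g).\tag{3}$$

Now take any weights $y\ge0$ on $E(H)$. Put $d_v=\sum_{g\ni v}y_g$, and let $\sigma$ list the vertices by nonincreasing $d_v$. Every $u\in C_v$ has $d_u\le d_v$. By Definition 1.1, the edges meeting $C_v$ have total weight at most $\kappa d_v$. Using (3),
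$$\sum_gy_g\,w^\sigma(g)=\sum_vd_vw_v^\sigma\ \ge\ \frac1\kappa\sum_gy_g\,w^\sigma(U_g)\ \ge\ \frac1\kappa\sum_gy_g\,h_\phi(g).$$
So in the matrix game with payoff $w^\sigma(g)-h_\phi(g)/\kappa$, every distribution on edges has a reply $\sigma$ with nonnegative payoff. The minimax theorem gives the required mixture of orderings. ∎

### B.2 Choosing a Scale Locally

For an integer scale $x\in[0,R]^k$, let $Z_\phi(x)$ be the number of copies $\psi$ such that, for every $v$, either $\psi_v=\phi_v$ or $r'(\psi_v)\le2^{-x_v}$. Note that $Z_\phi(x)\ge1$.

**Lemma B.3.** *Let $0<\delta\le1/2$ and $W_0=(2k+3)\log(1/\delta)$. Fix $x$. With probability at least $1-2^{k+3}\delta$ over $r'$ and a uniformly random copy $\phi$,*
$$\big|\lfloor\log Z_\phi(x)\rfloor+x([k])-\log T-\Phi_\phi(x)\big|\le W_0.\tag{4}$$

*Proof.* Put $\mu=\max_SN_\phi(S)2^{-x(\bar S)}$. By (1), $\log\mu=\log T+\Phi_\phi(x)-x([k])$. A copy that agrees with $\phi$ exactly on $S$ is counted with probability $2^{-x(\bar S)}$. Hence $\mathbb E_{r'}Z_\phi(x)\le2^k\mu$, and $Z_\phi(x)\le2^k\mu/\delta$ except with probability $\delta$.

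For the lower bound, let $S_\psi$ be a set maximizing $N_\psi(S)2^{x(S)}\delta^{-2|S|}$, for each copy $\psi$. Write $S=S_\phi$, and let $\mathcal B$ consist of the copies $\psi$ with $S_\psi=S$ and $\psi_S=\phi_S$. As $\phi$ varies, these sets partition the copies. Summing over $S$ and over the values of $\phi_S$ shows that at most $2^k\delta T$ copies $\phi$ have $|\mathcal B|<\delta N_\phi(S)$.

Fix any other $\phi$. Let $Y\le Z_\phi(x)$ count the $\psi\in\mathcal B$ with $r'(\psi_v)\le2^{-x_v}$ for all $v\notin S$. By the choice of $S$,
$$\mathbb EY\ge\delta N_\phi(S)2^{-x(\bar S)}\ge\delta^{2k+1}\mu.$$
Two members of $\mathcal B$ that agree only on $S$ are counted independently. For $\psi\in\mathcal B$ and $S'\supsetneq S$, the equality $S_\psi=S$ gives $N_\psi(S')2^{-x(\bar{S'})}\le\delta^2N_\phi(S)2^{-x(\bar S)}\le\delta\,\mathbb EY$. Therefore
$$\operatorname{Var}Y\le\sum_{\psi\in\mathcal B}\sum_{S'\supsetneq S}N_\psi(S')\,2^{-x(\bar S)-x(\bar{S'})}\le2^k\delta\,(\mathbb EY)^2.$$
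By Chebyshev's inequality, $Y\ge\delta^{2k+1}\mu/2$ except with probability $2^{k+2}\delta$. The two bounds on $Z_\phi(x)$ imply (4). ∎

**Lemma B.4.** *There are a rational $c\in[-1,1]^k$ and $\gamma>0$, depending only on $H$, with the following property. Put $\Psi_\phi(x)=\Phi_\phi(x)+\langle c,x\rangle$. For every $\lambda$ and every copy $\phi$ in any typed graph, there is $x^*\in X_\lambda$ such that all $x\in X_\lambda$ satisfy*
$$\Phi_\phi(x)\ge\Phi_\phi(x^*)\qquad\text{and}\qquad\Psi_\phi(x)\ge\Psi_\phi(x^*)+\gamma\|x-x^*\|_\infty.$$

*Proof.* Consider the nonempty pointed polyhedron
$$\{(x,z):x\in X_\lambda,\ z\ge x(S)-h_\phi(S)\text{ for all }S\}.$$
Its constraint matrix depends only on $H$. So only finitely many cones can occur as the cone of feasible directions at a vertex. Fix a finite set of nonzero integer generators $(u,\zeta)$ for each of them.

Choose $c$ so that every generator has $|\langle c,u\rangle|<1$, and $\langle c,u\rangle\ne0$ whenever $u\ne0$. Then $\zeta+\langle c,u\rangle\ne0$ for every generator. Choose $\gamma>0$ with $|\zeta+\langle c,u\rangle|\ge\gamma\|u\|_\infty$ for all of them.

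Let $(x^*,\Phi_\phi(x^*))$ be a vertex minimizing $z+\langle c,x\rangle$. Each generator of its cone has $\zeta+\langle c,u\rangle>0$. It follows that $\zeta\ge0$ and $\zeta+\langle c,u\rangle\ge\gamma\|u\|_\infty$. Writing $(x-x^*,\Phi_\phi(x)-\Phi_\phi(x^*))$ as a nonnegative combination of these generators gives both claims. ∎

Define
$$\hat\Psi_\phi(x)=\lfloor\log Z_\phi(x)\rfloor+x([k])+\langle c,x\rangle,\qquad D=2\left\lceil\frac{2W_0+2k+1}{\gamma}\right\rceil.$$
Order the integer points of $X_\lambda$ by $\hat\Psi_\phi$, breaking ties lexicographically. An integer point is *locally minimal for $\phi$* if it comes first among the integer points of $X_\lambda$ within $\ell_\infty$ distance $D$ of it. Call $\phi$ *well estimated* if (4) holds at every integer point of $X_\lambda$. Both notions depend on $r'$ but not on $r$.

**Lemma B.5.** *A well estimated copy $\phi$ has exactly one locally minimal point $x^\phi$, and $\Phi_\phi(x^\phi)\le\min_{X_\lambda}\Phi_\phi+kD$.*

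*Proof.* By (4), $\hat\Psi_\phi$ is within $W_0$ of $\Psi_\phi+\log T$. Suppose an integer point $x$ has $\|x-x^*\|_\infty>D/2$, and move from $x$ a distance $D/2$ toward $x^*$. By convexity and Lemma B.4, $\Psi_\phi$ drops by at least $\gamma D/2$. Rounding all coordinates up stays in $X_\lambda$ and raises $\Psi_\phi$ by at most $2k$. The resulting integer point is within distance $D$ of $x$ and has smaller $\hat\Psi_\phi$.

So every locally minimal point is within $D/2$ of $x^*$. Any two are within $D$ of each other and hence coincide. One exists, namely the first point in the order. The bound on $\Phi_\phi(x^\phi)$ holds because $\Phi_\phi$ is $k$-Lipschitz in $\ell_\infty$. ∎

### B.3 The Estimator

Given an integer $W\ge0$, set
$$Q=(R+1)^k,\quad\delta=\frac{\epsilon}{2^{k+5}Q^2},\quad A=W+kD+k+2\lceil\log(2/\epsilon)\rceil,\quad\pi(j)=\min\{1,2^{A-j}\}.$$
Since $D=O(\log(1/\delta))$, we have $2^A=\tilde O(2^W)$.

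> **Algorithm 1: Counting typed copies, with parameters $\lambda$ and $W$**
>
> 1. Draw $r$ and $r'$.
> 2. Store an arriving edge $ab$ of type $g$ if $\min\{r(a),r'(a)\}\cdot\min\{r(b),r'(b)\}\le2^{2A-\lambda_g}$.
> 3. After the stream, enumerate the stored copies $\phi$ and the integer points $x\in X_\lambda$ with $r(\phi_v)\le\pi(x_v)$ for all $v$.
> 4. Return the sum of $\prod_v1/\pi(x_v)$ over those pairs $(\phi,x)$ for which $x$ is locally minimal for $\phi$.

Call $\phi$ *reachable* if $\Phi_\phi(x)\le W$ for some real $x\in X_\lambda$. Let $T_{\rm unr}$ be the number of unreachable copies.

**Proposition B.6.** *Algorithm 1 stores an edge of type $g$ with probability $\tilde O(2^{2W-\lambda_g})$. Its output can be computed from the stored edges and satisfies $\mathbb E|\hat T-T|\le\epsilon T+2T_{\rm unr}$.*

*Proof.* For independent hash values $u,u'$, splitting the range of $u$ dyadically gives $\Pr[uu'\le t]\le2(R+1)t$. A union bound over the four pairs of hash values gives the storage probability.

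Suppose $x\in X_\lambda$ and $r(\phi_v)\le\pi(x_v)$ for all $v$. Let $\|x'-x\|_\infty\le D$, and let $\psi$ be counted by $Z_\phi(x')$. Since $D\le A$, every $v$ satisfies $\min\{r(\psi_v),r'(\psi_v)\}\le2^{A-x_v}$. Since $x(g)\ge\lambda_g$, all edges of $\psi$ are stored. This includes $\psi=\phi$. So step 3 finds every such pair $(\phi,x)$ of the input graph, and step 4 decides local minimality exactly. The enumeration takes $\tilde O(1)$ additional space.

Condition on $r'$, and let $Y_\phi$ be the contribution of $\phi$. Then $\mathbb EY_\phi$ is its number of locally minimal points, which is at most $Q$. We split the copies into three groups.

*Copies that are not well estimated.* By Lemma B.3, their expected number over $r'$ is at most $2^{k+3}\delta QT$. Each has $\mathbb E|Y_\phi-1|\le2Q$. They contribute expected error at most $\epsilon T/2$.

*Well estimated, unreachable copies.* Each has $\mathbb EY_\phi=1$ by Lemma B.5, and hence $\mathbb E|Y_\phi-1|\le2$.

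*Well estimated, reachable copies.* Each has $\mathbb EY_\phi=1$ and $\Phi_\phi(x^\phi)\le W+kD$. If two such copies $\phi,\psi$ agree exactly on $S$, then
$$\mathbb E[Y_\phi Y_\psi]=\prod_{v\in S}\frac1{\max\{\pi(x^\phi_v),\pi(x^\psi_v)\}}.$$
Let $S'=\{v\in S:x^\phi_v>A\}$. If $S'$ is empty, the covariance is zero. Otherwise it is at most $2^{x^\phi(S')-A}$. By (1), the total contribution of this group has variance at most
$$\sum_\phi\sum_{S'\ne\emptyset}N_\phi(S')\,2^{x^\phi(S')-A}\le2^{k+W+kD-A}\,T^2\le(\epsilon T/2)^2.$$
Its expected error is therefore at most $\epsilon T/2$. Adding the three groups completes the proof. ∎

### B.4 Proof of Theorem 1.3

Give the edge $e$ the *level* $b(e)=\min\{R,\lfloor\log(1/p(e))\rfloor\}$. Then $p(e)\le2^{-b(e)}\le2p(e)+n^{-2k}$. Put $\eta=\epsilon/(R+1)^{|E(H)|}$ and $W=\lceil\log(1/\eta)\rceil$.

> **Algorithm 2: Counting copies with predictions**
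>
> 1. Choose a uniform $k$-wise independent typing $\chi:V(G)\to[k]$. Discard the edges whose endpoint types are not adjacent in $H$.
> 2. For each $b\in\{0,\dots,R\}^{E(H)}$, let $G_b$ consist of the edges of each type $g$ that have level $b_g$. Run Algorithm 1 on $G_b$ with $\lambda_g=\max\{0,\lfloor(b_g-W)/\kappa\rfloor\}$. Add the outputs.
> 3. Run $\lceil\epsilon^{-2}\rceil$ independent copies of steps 1–2 in parallel. Return their average divided by $\omega=|\mathrm{Aut}(H)|/k^k$.
>
> For the typed problem, run only step 2, with the given types.

*Accuracy.* Here $T$ again denotes the count in the input graph. Fix $\chi$. Let $T_\chi\le T$ be the number of typed copies, and let $T_{\chi,\rm miss}$ of them contain an underpredicted edge. The graphs $G_b$ partition the typed copies. Let $T_b$ be the number in $G_b$.

If $T_b<\eta T$, Proposition B.6 bounds the expected error on $G_b$ by $3\eta T$. These errors sum to at most $3\epsilon T$.

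Suppose $T_b\ge\eta T$, and let $\phi$ be a copy in $G_b$ with no underpredicted edge. Computing $h_\phi$ in $G_b$, we have
$$h_\phi(g)\ge\log\frac{\eta T}{2^{-b_g}T}\ge b_g-W.\tag{5}$$
If $\phi$ is $W$-typical, it is reachable by Lemma B.2. By Lemma B.1, only $O(\eta T_b)$ copies are not $W$-typical. So by Proposition B.6, step 2 estimates $T_\chi$ with expected error $O(\epsilon)T+2T_{\chi,\rm miss}$. This proves the error bound for the typed problem.

Each ordinary copy becomes a typed copy with probability $\omega$. Hence $\mathbb ET_\chi=\omega T$ and $\mathbb ET_{\chi,\rm miss}=\omega T_{\rm miss}$. As $0\le T_\chi\le T$, the average of the $T_\chi$ has standard deviation at most $\epsilon T$. The final expected error is $O(\epsilon)T+2T_{\rm miss}$, and we rescale $\epsilon$.

*Space.* There are $\tilde O(1)$ runs of Algorithm 1. Each stores $e$ with probability $\tilde O(2^{-b(e)/\kappa})=\tilde O(p(e)^{1/\kappa}+n^{-2})$. By Hölder's inequality, $\sum_ep(e)^{1/\kappa}\le m^{1-1/\kappa}L^{1/\kappa}$. Markov's inequality, applied to the error and to the space, gives the second assertion.

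*Deletions.* Whether a run keeps $e$ depends only on $e$, $p(e)$ and the hash functions. Feed the updates of kept edges to a sparse recovery sketch. For example, a BCH syndrome of $O(s\log n)$ bits recovers any final set of at most $s$ edges. Take $s$ to be a large constant times our bound on the total expected number of kept edges. Then all runs recover their samples with probability at least $0.99$. ∎

## C Four Cycle Counting in the Arbitrary Order Model

**Proposition C.1.** *For ordinary four cycle counting, given $1\le T_0\le T$, the error bound of Theorem 1.3 can be achieved in expected space $\tilde O(1+\sum_ep(e)+m/\sqrt{T_0})$.*

*Proof.* Run Algorithm 2 with
$$\lambda_g=\max\Big\{0,\Big\lfloor\min\{b_g,\tfrac12\log T_0\}-2W\Big\rfloor\Big\}.$$
The space bound follows from Proposition B.6. For the error, consider a graph $G_b$ with $T_b\ge\eta T$. As in Section B.4, it suffices to show that all but $O(\eta T)$ of its copies with no underpredicted edge are reachable. Label the cycle $1,2,3,4$, put $t=\log T_b$, and write $h=h_\phi$.

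We first claim that all but $O(\eta T)$ copies are $W$-typical and satisfy
$$h(\{1\})+h(\{1,2,4\})\ge t-2W,\tag{6}$$
together with its images under the symmetries of the cycle.

Let $n_1$ and $n_3$ count the common neighbors of $\phi_2,\phi_4$ in $G_b$ of types $1$ and $3$. This pair lies in $n_1n_3$ typed copies. If $n_3>2^Wn_1$, then $n_3\ge2$ and $n_1n_3\le4\cdot2^{-W}\binom{n_3}2$. In $G$, the sum of $\binom{\text{codegree}}2$ over all vertex pairs is $2T$. So all but $8\eta T$ copies have $n_3\le2^Wn_1$, which says
$$h(\{1,2,4\})\ge h(\{2,3,4\})-W.$$
For a $W$-typical copy, taking $S=\{1\}$ and an ordering that ends with $1$ gives $t-h(\{2,3,4\})\le h(\{1\})+W$. These two inequalities imply (6). Lemma B.1 and symmetry give the claim.

Fix such a copy and put $\ell_g=\min\{h(g),t/2-W\}$. Consider the game with payoff $w^\sigma(g)-\ell_g$, and take any edge weights $y\ge0$. For every $\sigma$, two opposite edges $g,g'$ have total payoff $t-\ell_g-\ell_{g'}\ge0$. So we may subtract the smaller weight from both edges of each opposite pair. By symmetry, we may then assume that $y_{12}\ge y_{14}\ge0$ and the other weights vanish.

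Take the ordering $1,2,4,3$. The edge $12$ has payoff $h(\{1,2\})-\ell_{12}\ge0$. The edges $12$ and $14$ together have payoff $h(\{1\})+h(\{1,2,4\})-\ell_{12}-\ell_{14}$, which is nonnegative by (6). So the weighted payoff is nonnegative.

By the minimax theorem, some mixture $x$ of greedy vectors has $x(g)\ge\ell_g$ for all $g$. If the copy has no underpredicted edge, then (5) and $t\ge\log T_0-W$ give $x\in X_\lambda$. Since it is $W$-typical, it is reachable. ∎

*Proof of Theorem 1.5.* Let $T_0\le T$ be the known constant-factor estimate. Set $p(e)=1$ for heavy edges and $p(e)=\min\{1,\rho/T_0\}$ for the others. No edge is underpredicted, and at most $4T/\rho$ edges are heavy. Proposition C.1 gives space $\tilde O(T/\rho+m\rho/T+m/\sqrt T)$. For $\rho=\Theta(\max\{\sqrt T,T/\sqrt m\})$ this is $\tilde O(m/\sqrt T+\sqrt m)$. ∎

## D Omitted Proofs from Section 3

We use three known facts.

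* **Half-integrality** (Balinski, 1965). Every vertex of the fractional matching polytope of a graph has weights in $\{0,\frac12,1\}$, and its edges of weight $\frac12$ form vertex-disjoint odd cycles.
* **Finner's inequality** (Finner, 1992). Let $X_v$ be independent, and let $F_g\ge0$ depend only on the $X_v$ with $v\in g$. If $y\ge0$ and $\sum_{g\ni v}y_g\le1$ for every $v$, then $\mathbb E\prod_gF_g^{y_g}\le\prod_g(\mathbb EF_g)^{y_g}$.
* **Entropy and bias.** A bit $z$ with bias $\beta=\mathbb E(-1)^z$ has entropy between $1-\beta^2$ and $1-\beta^2/2$. By subadditivity, if a string is uniform on a subset of a cube of density at least $2^{-\Lambda}$, then the squared biases of its coordinates sum to at most $2\Lambda$.

### D.1 Optimal Packings

Let $H_C$ consist of $H[C]$ and the edges leaving $C$, where each leaving edge gets its own new outer endpoint. The $C$-packings are exactly the fractional matchings of $H_C$.

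**Lemma D.1.** *The values of $\kappa$ and the integrality claims after Definition 1.1 hold.*

*Proof.* If $H$ is bipartite, so is $H_C$, and half-integrality shows that $H$ is integral. If $H$ is a tree, then $H_C$ is isomorphic to a subtree, so $C=[k]$ is optimal.

If $H$ is a cycle, then $H_C$ is the cycle itself or a path with $|C|+1\le k$ edges. The optimum $\lceil k/2\rceil$ is attained integrally, by $C=[k]$ for even $k$ and by $|C|=k-1$ for odd $k$.

A $C$-packing has weight at most $|C|$, with equality attained integrally if every vertex of $C$ has a neighbor outside $C$. For a clique this gives $k-1$, while $C=[k]$ gives only $k/2$.

For $K_{s,t}$ with $2\le s\le t$, omitting one vertex from each side gives $s+t-2$. No $C$ that omits two or more vertices does better. If $C$ omits at most one vertex, it contains a whole side, so the weight is at most $t\le s+t-2$. For $s=2$, omitting a single vertex of the side of size two already attains $t$. ∎

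Fix an optimal pair $(C,y)$ with $y$ a vertex of the polytope, integral if $H$ is integral. We may assume $|C|\ge2$, since otherwise $\kappa=1$ and we can take $C=[k]$ with a single edge. Call $g$ a *table edge* if $y_g>0$. Call it a *link edge* if it meets $C$ and $y_g=0$. Let $a$ be the number of table edges.

**Lemma D.2.** *Every table edge of weight $1$ has an endpoint in $C$ that lies on a link edge. Every vertex of a cycle of weight-$\frac12$ edges lies on a link edge.*

*Proof.* An edge of weight $1$ inside $C$ meets another edge, as $H$ is connected with at least two edges. An edge leaving $C$ meets another edge at its endpoint in $C$, as $|C|\ge2$. In both cases the other edge has weight zero.

Let $v$ lie on a weight-$\frac12$ cycle of odd length $\ell$. This cycle is inside $C$. If $v$ had no other edge, then $C\setminus\{v\}$ would be connected. Give weight $1$ to alternate edges of the cycle, including both edges at $v$, and weight $0$ to its other edges. This raises the cycle's weight from $\ell/2$ to $(\ell+1)/2$ and gives a $(C\setminus\{v\})$-packing, contradicting optimality. ∎

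In particular a link edge exists. Fix one and call it $g_0$.

### D.2 A Sparse Table

The next lemma is needed only for case (c).

**Lemma D.3.** *Let $1/q$ and $N$ be powers of two, and let $\xi\in(0,1]$ satisfy $q^5\xi^2\sqrt N\ge4$. There is a symmetric $N\times N$ zero-one matrix $\Gamma$ with all row sums $qN$ and the following property. For $\ell\ge3$, let $(u_1,\dots,u_\ell,u_{\ell+1}=u_1)$ be a uniformly random closed walk in $\Gamma$. Then:*

*(i) each $u_j$ takes each value with probability at most $2/N$;*

*(ii) if $0\le F_j\le\Gamma$ entrywise and each $F_j$ has entry sum at most $\xi qN^2$, then $\mathbb E\prod_jF_j(u_j,u_{j+1})\le(2\xi)^{\ell/2}$.*

*Proof.* Write $1/q=2^i$ and $qN=2^d$. The hypothesis gives $i\le d$. Fix a linear surjection $f:\mathbb F_{2^d}\to\mathbb F_2^i$. On $\mathbb F_2^i\times\mathbb F_{2^d}$, join $(u,u')$ to $(v,v')$ if $u+v=f(u'v')$.

Expanding in the characters $\chi$ of $\mathbb F_2^i$ gives $\Gamma=\sum_\chi(2^{-i}\chi\chi^{\sf T})\otimes B_\chi$, where $B_\chi(u',v')=\chi(f(u'v'))$. The first factors are mutually orthogonal projections, and $B_\chi$ is a Hadamard matrix for nontrivial $\chi$. Hence $\Gamma=qJ+\Delta$, where $J$ is the all-ones matrix, $J\Delta=\Delta J=0$, and $\Delta$ has operator norm at most $\sqrt N$.

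Each diagonal entry of $\Gamma^\ell$ is $q^\ell N^{\ell-1}\pm N^{\ell/2}$. The relative error is at most $(q^6N)^{-\ell/6}\le1/4$. This proves (i), and shows that there are at least $\frac34(qN)^\ell$ closed walks.

Write $\|\cdot\|_t$ for the Schatten $t$-norm. For $F=F_j$ we have $F^{\sf T}\le\Gamma$ and $\|F\|_2^2\le N^2$, so
$$\|F\|_4^4\le\operatorname{tr}(F\Gamma F\Gamma)\le(qN)^4\xi^2+3N^{7/2}\le2(qN)^4\xi^2.$$
For $\ell\ge4$, Hölder's inequality and monotonicity of Schatten norms give
$$\operatorname{tr}(F_1\cdots F_\ell)\le2^{\ell/4}(qN)^\ell\xi^{\ell/2}.\tag{7}$$

For $\ell=3$, put $B=F_1F_2$. Expanding the square writes $\sum_{u,v}\Delta(u,v)B(u,v)^2$ as a sum of $N^2$ bilinear forms of $\Delta$ on vectors in $[0,1]^N$. So this sum is at most $N^{7/2}$. By Cauchy–Schwarz and $\|B\|_2\le\|F_1\|_4\|F_2\|_4$,
$$\operatorname{tr}(BF_3)^2\le\xi qN^2\sum_{u,v}\Gamma(u,v)B(u,v)^2\le\xi qN^2\big(q^5N^4\xi^2+4N^{7/2}\big)\le2(qN)^6\xi^3.$$
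So (7) holds for $\ell=3$ as well. Dividing by the number of closed walks gives (ii). ∎

### D.3 Proof of Theorem 1.4

**Parameters.** Let $P=\lceil C_1m/L\rceil$ for a large constant $C_1$. Let $M$ be an integer in $[m/(4k^2),m/k^2]$. Taking $L_0$ large ensures $P\le M/2$. Put
$$\Lambda=\frac{M}{800P^{1/\kappa}},\qquad\xi=\frac{4\Lambda}M.$$
Suppose the algorithm uses $s$ bits, where $as+7\le\Lambda$. We derive a contradiction, which shows that $s=\Omega(m/P^{1/\kappa})$ as required.

In case (c), let $q$ be the largest power of $1/2$ that is at most $1/(400k^2P^2)$. Choose a power of two $N$ so that $M=qN^2$ lies in the stated range. Then $q^5\xi^2\sqrt N=\Omega(m^{1/4}P^{-11.5})$. Since $P=O(m^{0.02})$, Lemma D.3 applies for large $m$.

**Tables and petals.** For $v\notin C$, the part $V_v$ is a single hub. Each table edge $g$ has a *table* of potential edges of type $g$. If $g$ leaves $C$ at $v$, then $|V_v|=M$ and the table joins $V_v$ to the hub. A *petal* is a choice of one vertex in every part. The remaining tables and the $P$ random petals depend on the case.

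* *Case (a).* Every part $V_v$ with $v\in C$ has $M$ vertices, and the tables inside $C$ are complete bipartite. Choose independent uniform bijections $\pi_v:[M]\to V_v$ for $v\in C$. With the hubs, these define $M$ *tuples* $(\pi_v(i))_{v\in C}$. The first $P$ tuples are the petals.
* *Cases (b) and (c).* A weight-$1$ edge inside $C$ has a perfect matching of size $M$ as its table. From each weight-$1$ table, the petals draw entries uniformly without replacement. Along a weight-$\frac12$ cycle, the parts have size $N$, every table is $\Gamma$, and the petals draw independent uniform closed walks. The draws for different weight-$1$ edges and cycles are independent. In the remaining parts of $C$, each petal gets a new vertex.

In case (c), call the petals *separated* if no two share a non-hub vertex, and no entry of a cycle table joins vertices of different petals. By Lemma D.3(i), this fails with probability at most $k^2P^2(2/N+2q)\le0.01$. In cases (a) and (b) we regard the petals as always separated.

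**The stream.** Give every table entry an independent uniform bit. Write $z=(z_g)_g$ for these bits, which are independent of the petals and tuples.

1. For each table in turn, insert the entries whose bit is $1$.
2. In case (a), delete the inserted edges that belong to none of the $M$ tuples.
3. Insert the edges of $H$ between hubs. Insert all link edges of all petals, except that the edge of type $g_0$ in petal $i$ is inserted only if $w_i=1$.

In distribution $\mathcal D_1$, we set $w_i=1$ exactly when an even number of the $a$ table bits of petal $i$ are zero. In distribution $\mathcal D_0$, the $w_i$ are independent fair coins. The final graph has at most $M$ edges of each type, and so at most $m$ edges.

**The counts differ.** For separated petals, every typed copy is a petal. In case (a), connectivity of $H[C]$ confines a copy to one tuple, and only petals have an edge of type $g_0$. In cases (b) and (c), a non-hub vertex on a link edge belongs to a petal. By Lemma D.2, and since weight-$1$ tables inside $C$ are matchings, every non-hub vertex of a copy belongs to some petal. No edge joins non-hub vertices of different petals, so connectivity again confines the copy to one petal.

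Thus $T$ is binomial, with mean $\mu=P2^{-a}$ under $\mathcal D_1$ and mean $\mu/2$ under $\mathcal D_0$. For large $C_1$, it is within ten percent of its mean except with probability $0.01$.

Set $p(e)=1$ on edges between hubs and $p(e)=3/\mu$ on all other edges. Each of the latter lies in at most one copy. So no edge is underpredicted when $T\ge0.45\mu$. Also $\sum_ep(e)\le k^2+3m/\mu\le L$ for large $C_1$ and $L_0$. The algorithm's output therefore exceeds $0.7\mu$ with probability at least $2/3-0.02$ under $\mathcal D_1$, and at most $1/3+0.02$ under $\mathcal D_0$. The two output distributions are at total variation distance more than $0.29$. If the petals are not separated, we define the output to be $0$.

**The algorithm cannot see the difference.** Fix the algorithm's randomness. Let $\Pi$ list its memory states after each of the $a$ tables. It takes at most $2^{as}$ values, and the strings $z$ giving any one value form a product set $\mathcal A=\prod_g\mathcal A_g$.

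Let $\mathcal V$ consist of $\Pi$ and the petals. In case (a), include also all tuples and all bits outside the tuples. The output is a function of $(\mathcal V,w)$, and $\mathcal V$ has the same law under both distributions.

Let $\mathcal F_i$ consist of $\mathcal V$ and the table bits of petals $1,\dots,i-1$. Given $\mathcal F_i$, the tables are independent, and the unrevealed bits of table $g$ are uniform on a section of $\mathcal A_g$. Call $(g,i)$ *good* if this section has density at least $2^{-\Lambda}$ and the entry of petal $i$ in table $g$ is unrevealed.

We bound the probability that some pair is not good. Fix the petals, the tuples and one product set $\mathcal A$. Reveal the bits of a uniform $z$ in the order above, and stop at the first $i$ where the conditional probability of $\mathcal A$ is below $2^{-\Lambda}$. The probability that we stop and $z\in\mathcal A$ is at most $2^{-\Lambda}$. Summing over $\mathcal A$ gives at most $2^{as-\Lambda}<0.01$. The conditional probability of $\mathcal A$ is the product of the densities of the sections, and separated petals never repeat an entry. So all pairs are good except with probability $0.02$.

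If $(g,i)$ is good, let $F_{g,i}$ be the squared bias, given $\mathcal F_i$, of the bit of petal $i$ in table $g$. Otherwise let $F_{g,i}=0$. We claim that
$$\mathbb E\prod_gF_{g,i}\le(2\xi)^\kappa.\tag{8}$$

In case (a), fix $z$, and hence $\Pi$. Then $F_{g,i}\in[0,1]$ depends only on the bijections $\pi_v$ with $v\in g\cap C$. Permuting the tuples $i,\dots,M$ preserves their distribution and does not change the section. When the section is dense, the squared biases of these $M-i+1$ entries sum to at most $2\Lambda$. Hence $\mathbb E_\pi F_{g,i}\le2\Lambda/(M-i+1)\le\xi$. Finner's inequality gives
$$\mathbb E_\pi\prod_gF_{g,i}\le\mathbb E_\pi\prod_gF_{g,i}^{y_g}\le\xi^\kappa.$$

In cases (b) and (c), fix $z$ and the first $i-1$ petals. Then $F_{g,i}$ is a fixed function of the entry drawn by petal $i$, with values in $[0,1]$ and sum at most $2\Lambda\le\xi M$. A weight-$1$ table has at least $M/2$ unused entries, so it contributes a factor of at most $\xi$. A cycle of length $\ell$ contributes at most $(2\xi)^{\ell/2}$ by Lemma D.3(ii). These draws are independent, and the exponents sum to $\kappa$. This proves (8).

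Under $\mathcal D_1$, let $w_i'=w_i$ if all pairs $(g,i)$ are good, and let $w'_i$ be a fresh fair coin otherwise. Then $w'=w$ except with probability $0.02$. Biases of independent bits multiply under parity. So given $\mathcal F_i$ and the earlier coins, $w_i'$ has squared bias $\prod_gF_{g,i}$. This conditioning determines $\mathcal V$ and $w'_1,\dots,w'_{i-1}$. By the chain rule for the Shannon entropy $\mathsf H$ and by (8),
$$P-\mathsf H(w'\mid\mathcal V)\le\sum_{i=1}^P\mathbb E\prod_gF_{g,i}\le P(2\xi)^\kappa\le0.01.$$
By Pinsker's inequality, $(\mathcal V,w')$ is within distance $0.1$ of $(\mathcal V,w)$ under $\mathcal D_0$. So the output distributions are within distance $0.12$. This remains true after averaging over the algorithm's randomness, a contradiction.

**Ordinary counts.** It suffices to show that every ordinary copy in these graphs is a complete petal. The types define a homomorphism $G\to H$. If $H$ is a core, this homomorphism restricts to an isomorphism on every copy, so every copy is typed. This covers cliques and odd cycles.

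For the other listed patterns, use the insertion-only construction of case (b), which proves all three cases. Take the optimal sets $C$ from Lemma D.1. Trees and even cycles have no hubs. The graph $K_{2,t}$ has one hub and is $2$-connected. The graph $K_{s,t}$ with $3\le s\le t$ has two hubs and is $3$-connected. So a copy stays connected when the hubs are removed from it.

Once the hubs are removed from $G$, each component lies in one petal or in one unused table entry. Together with the hubs, such a component has at most one edge of each type. It has $|E(H)|$ edges only if it is a complete petal. ∎

## E Noisy Oracles

*Proof of Theorem 1.6.* Let $T_0\le T$ be the known constant-factor estimate.

For (a), put $t=\ln(K/\epsilon)$ and $p(e)=\min\{1,t(\hat N_e+\beta)/T_0\}$. Each edge is underpredicted with probability at most $\epsilon$, so $\mathbb ET_{\rm miss}\le|E(H)|\epsilon T$. Also $\mathbb E\sum_ep(e)=O(t(\alpha+\beta m/T))$. Apply Theorem 1.3, with Hölder's and Jensen's inequalities for the space.

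For (b), put $p(e)=1$ if $e$ is called heavy, and $p(e)=\min\{1,K\rho/(\epsilon T_0)\}$ otherwise. An edge is underpredicted only if $N_e>K\rho/\epsilon$ and it is not called heavy. This has probability at most $\epsilon$, so again $\mathbb ET_{\rm miss}=O(\epsilon T)$. The expected number of edges called heavy is $O(T/\rho)$. Apply Theorem 1.3, or Proposition C.1 for four cycles. In both parts, rescale $\epsilon$ and use Markov's inequality.

For the converse, use the graphs of Section D.3 with $L=m/T$. Except with probability $0.02$, their number of copies lies in $[0.45\mu,1.1\mu]$, where $\mu=\Theta(T)$. An edge between hubs then lies in every copy, and every other edge lies in at most one. The values $\hat N_e=2\mu$ between hubs and $\hat N_e=1$ elsewhere satisfy $N_e\le\hat N_e\le5N_e+1$.

For a threshold $\rho>1$, triple $P$ if necessary so that $\rho\notin[0.45\mu,1.1\mu]$. Taking $L_0$ large enough preserves $P\le M/2$. The correct answers of the heavy edge oracle then depend only on the type of the edge. So both oracles can be simulated without knowledge of the input, and the argument of Section D.3 gives $\Omega(m/T^{1/\kappa})$. ∎
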